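\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cP}{{\cal P}}
\newcommand{\dd}{d_{\perp}}

\begin{document}

\title{Spherical symmetry and uniqueness of static dyonic black holes\\ in dynamical Chern-Simons gravity with a scalar potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the time-space components of the field equations, we prove that a static asymptotically flat solution of dynamical Chern-Simons gravity with a Maxwell field, non-zero mass and a non-constant scalar is exactly spherically symmetric near infinity. Nothing is assumed about the interior. The scalar may have any potential with a non-degenerate local minimum at its asymptotic value, or it may be massless if the solution is not overcharged. For analytic potentials it follows that static black holes, with electric and magnetic fields and any number of degenerate or non-degenerate horizon components, are Reissner-Nordstr\"om, Majumdar-Papapetrou, or spherical hairy black holes.
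\end{abstract}

\maketitle

\section{Introduction}
The question whether a static black hole has to be spherical goes back to Israel \cite{isr}. Disconnected horizons and magnetic charges were treated in Refs.\cite{bun}. The electro-vacuum classification, including degenerate horizons, was completed by Chru\'sciel and Tod \cite{chr07}: only the Reissner-Nordstr\"om (RN) and Majumdar-Papapetrou (MP) solutions occur.

A self-interacting scalar field makes the problem harder. The classical no-hair theorems need either a convexity-type condition on the potential \cite{bek72}, or a non-negative potential together with spherical symmetry \cite{bek95,may96}. For potentials which are negative somewhere, hairy black holes have been found numerically \cite{nuc03}. With a complex scalar, some of them are static but not spherical \cite{kle13}. Higher curvature terms raise further difficulties; see \cite{sha26} for recent work on Lovelock gravity.

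In Chern-Simons (CS) gravity a scalar field multiplies the Pontryagin density \cite{jac03}. For the non-dynamical theory, Grumiller and Yunes \cite{gru08} observed that in symmetric spacetimes the field equations may split into the Einstein equations and very restrictive additional constraints. For the dynamical theory, Shiromizu and Tanabe \cite{shi13} proved the uniqueness of the Schwarzschild black hole. They noted that their argument does not apply to a scalar with a potential, although a pure mass term can be handled as in \cite{bek72}. Rogatko \cite{rog13} obtained the uniqueness of the RN solution for a massless scalar, a purely electric field and a connected non-degenerate horizon. Both proofs use positive energy theorems and the regularity of the horizon. Neither uses the time-space components of the field equations, which are the only place where the CS term survives in a static spacetime.

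We shall show that these components force spherical symmetry whenever the scalar is not constant. The argument takes place near infinity, so it needs no horizon, no inner boundary condition and no energy condition. The statement is false when the CS coupling is switched off. It leads to a classification of static black holes which contains the theorem of Ref.\cite{rog13} and allows magnetic fields, degenerate and disconnected horizons, and potentials of either sign.

In Sec.II we reduce the field equations and put the CS constraint in a geometric form. In Sec.III we prove spherical symmetry (Theorem 1), and in Sec.IV we classify the black holes (Theorem 2).

\section{System}
We consider the action
\be
I=\kappa\int d^4x\sqrt{-g}\,\Big(R-2\na_\mu\theta\na^\mu\theta-4W(\theta)-F_{\mu\nu}F^{\mu\nu}
+\lambda\,\theta\,{\ast R}_{\alpha\beta\ga\delta}R^{\alpha\beta\ga\delta}\Big),\qquad \lambda\neq0 .
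\label{act}
\ee
For $W\equiv0$ this is the action of Ref.\cite{rog13} with rescaled $\theta$ and $F$, and $\lambda=\alpha/(2\sqrt{\kappa\beta})$. We call this the {\it massless} case. In the {\it massive} case $W$ is any smooth function with
\be
W(0)=W'(0)=0,\qquad W''(0)=\mu^2,\qquad \mu>0 .
\label{pot}
\ee
A solution is static if it has a hypersurface-orthogonal Killing field $k=\p_t$ which preserves $\theta$ and $F$. In a simply connected region where $k$ is timelike we can write
\be
g=-e^{2U}dt^2+e^{-2U}\ga_{ij}dx^idx^j,\qquad F=d\phi\wedge dt+\hat\ast\, d\chi .
\ee
Here $\hat\ast$ is the Hodge operator of the optical metric $\hat g=e^{-4U}\ga$.

The isometry $t\to-t$ preserves $\theta$ and reverses the orientation. Hence the Pontryagin density vanishes, and the CS term contributes only to the $ti$ components of the gravitational equations \cite{shi13}. The other equations are those of general relativity. In terms of $\ga$ they read
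\begin{align}
\Delta U&=e^{-2U}\big(|d\phi|^2+|d\chi|^2-2W\big),\qquad \Delta\theta=e^{-2U}W'(\theta),\label{e1}\\
\Delta\phi&=2\ga(dU,d\phi),\qquad \Delta\chi=2\ga(dU,d\chi),\label{e2}\\
R_{ij}&=2U_iU_j+2\theta_i\theta_j-2e^{-2U}(\phi_i\phi_j+\chi_i\chi_j)+4e^{-2U}W\ga_{ij},\label{e3}
\end{align}
where subscripts on scalars denote derivatives.

To find the $ti$ components we replace $dt$ by $dt+a$ in the metric, where $a$ is a small, time-independent, spatial one-form of compact support. Only the last two terms of (\ref{act}) change at first order. Both are conformally invariant, so we may use the metric $-(dt+a)^2+\hat g$.

To first order its curvature has the frame components $\hat R_{ijkl}$ and $R_{0ijk}=\pm\frac12\hat\na_i(da)_{jk}$. In three dimensions $\epsilon^{ijk}\epsilon^{lmn}\hat R_{jkmn}=-4\hat G^{il}$, so the Pontryagin density is $\pm4\hat G^{ij}\hat\na_i(\hat\ast da)_j$. After integration by parts and use of $\hat\na_i\hat G^{ij}=0$, the CS term changes by $\pm4\lambda\int d\omega\wedge a$ per unit time, where
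\be
\omega_i=\hat G_{ij}\,\hat g^{jk}\,\theta_k .
\ee
Next, $F=d\phi\wedge(dt+a)+(\hat\ast d\chi-d\phi\wedge a)$, so the Maxwell term changes by $4\int d\chi\wedge d\phi\wedge a$. Absorbing the convention-dependent sign in $\lambda$, we get the constraint
\be
\lambda\,d\omega=d\phi\wedge d\chi .
\label{con}
\ee
The conformal transformation law $\hat G=G+2\na dU+4dU^2-2(\Delta U)\ga$ and Eqs.(\ref{e1}), (\ref{e3}) give
\be
\hat G=2\na dU+6\,dU^2+2\,d\theta^2-2e^{-2U}(d\phi^2+d\chi^2)-\big(|dU|^2+|d\theta|^2+\Delta U\big)\ga .
\label{ghat}
\ee
As a check, on the Schwarzschild metric with area radius $R$ the condition $d\omega=0$ says that the angular derivatives of $\theta/R$ do not depend on $R$. This agrees with Ref.\cite{gru08}. All the equations are invariant under duality rotations of the pair $(\phi,\chi)$.

By an asymptotically flat end we mean a region diffeomorphic to ${\bf R}^3$ minus a ball on which, for all $m\geq0$,
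\be
|\p^m(\ga_{ij}-\delta_{ij})|+|\p^mU|+|\p^m\theta|+|\p^m\phi|+|\p^m\chi|=O(|x|^{-1-m}).
\label{af}
\ee
The mass $M$ and the charges $q$, $Q_e$, $Q_m$ are the coefficients of $1/|x|$ in $-U$, $\theta$, $\phi$, $\chi$; their existence is shown below. We put $Q^2=Q_e^2+Q_m^2$.

\section{Spherical symmetry}
In this section $M\neq0$, and all statements refer to sufficiently large radii. We first show that the constraint removes the non-spherical terms order by order in $1/r$. A unique continuation argument then gives exact symmetry.

\subsection{Level sets of the lapse}
For a radial coordinate $r$ put $s=\ln r$, and regard the fields as $s$-dependent tensors on the unit sphere $(S^2,h_0)$. We use the following notation.
\begin{itemize}
\item $\cO_a$ is the class of fields which, with all their $s$- and angular derivatives, are $O(r^{-a+\varepsilon})$ for every $\varepsilon>0$. Also $\cO_\infty=\bigcap_a\cO_a$.
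\item $\dd$ is the differential along the spheres, $A,B$ are indices on them, and a bar is the mean with respect to $h_0$.
\item $Y_l$ is some spherical harmonic of degree $l$. A function has degree $\leq l$ if it is a sum of harmonics of degrees $\leq l$.
\end{itemize}
Let $L=\p_s^2+\p_s+\Delta_0$, which is $r^2$ times the flat Laplacian. The standard weighted theory of the Laplacian \cite{bar86} gives, for integers $a\geq1$,
\be
u\in\cO_a,\quad Lu\in\cO_{a+1}\quad\Longrightarrow\quad u=r^{-a}Y_{a-1}+\cO_{a+1}.
\label{exp}
\ee
Explicit sources are removed by means of $L(r^{-a}Y_l)=[a(a-1)-l(l+1)]r^{-a}Y_l$.

Take first $r=|x|$. In the massive case $\mu^2\theta=e^{2U}\Delta\theta+O(\theta^2)$, and iteration gives $\theta\in\cO_\infty$. In both cases (\ref{exp}) now shows that $U,\theta,\phi,\chi$ are multiples of $1/|x|$ up to $\cO_2$.

From now on we use the level sets of $U$, as Israel did, and set
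\be
r=-M/U,\qquad \si=M/r=-U .
\ee
The gradient lines of $U$ approach limiting directions with an error in $\cO_1$, and we label them by these directions. This change of coordinates preserves the classes $\cO_a$, and it gives
\be
\ga=r^2(n^2ds^2+h),\qquad \nu=\ln n\in\cO_1,\qquad h-h_0\in\cO_1 .
\ee
Define a function $b$, an $h$-trace-free tensor $S$, an operator $D$ and a product $(\,,)$ by
\be
\p_sh=(b+\nu_s)h+2S,\qquad Du=n\,{\rm div}_h(n\,\dd u),\qquad (u,v)=u_sv_s+n^2h^{AB}u_Av_B .
\label{def}
\ee
Then $r^2n^2\Delta=\p_s^2+(1+b)\p_s+D$, and Eqs.(\ref{e1}), (\ref{e2}) become
\begin{align}
&\si b=e^{2\si}\big[(\phi,\phi)+(\chi,\chi)-2r^2n^2W\big],\label{b}\\
&\phi_{ss}+(1+b-2\si)\phi_s+D\phi=0\qquad\text{(and the same for $\chi$)},\label{phi}\\
&\theta_{ss}+(1+b)\theta_s+D\theta=r^2n^2e^{2\si}W'(\theta).\label{th}
\end{align}
The level sets have mean curvature $(2+b+\nu_s)/(rn)$ and trace-free second fundamental form $rS/n$. Their Riccati and Codazzi equations are
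\begin{align}
&\nu_{ss}-\nu_s+D\nu=-b_s-b+\tfrac12\nu_s^2-\tfrac12b^2-|S|^2-R_{ss},\label{nu}\\
&n\,{\rm div}_h(S/n)_A=\tfrac n2\,\p_A\big[(2+b+\nu_s)/n\big]+R_{sA}.\label{cod}
\end{align}
Since $\nu_{ss}-\nu_s+\Delta_0\nu=rL(\nu/r)$, we can apply (\ref{exp}) to $\nu/r$. The divergence is elliptic and injective on trace-free symmetric tensors on a two-sphere. Thus (\ref{cod}) bounds $S$ by its right-hand side, both in $L^2(S^2)$ and in each class $\cO_a$.

With $\rho=Q^2/M^2$ we have $b=\rho\si+\cO_2$. The right-hand side of (\ref{nu}) is therefore in $\cO_2$, and $\nu=Y_1/r+\cO_2$. Equation (\ref{cod}) gives ${\rm div}_0S=-\frac{3}{2r}dY_1+\cO_2$. Integrating against the conformal Killing field $dY_1$ we find $Y_1=0$. Hence
\be
\nu,\ S\in\cO_2,\qquad D=(1+\rho\si)\Delta_0+\cO_2 ,
\label{start}
\ee
where the last remainder is a tangential operator without a zeroth-order term.

The Hessian of $U$ has the components
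\[
\na_s\na_sU=-\si(2+\nu_s),\qquad \na_s\na_AU=-\si\nu_A,\qquad
\na_A\na_BU=\si n^{-2}\big[\tfrac12(2+b+\nu_s)h_{AB}+S_{AB}\big].
\]
Put $\Pi=e^{-4\si}r^{-2}n^{-2}$ and $\cJ=e^{2\si}[(\phi,\theta)d\phi+(\chi,\theta)d\chi]$, and raise indices with $h$. Then (\ref{ghat}) gives
\begin{align}
\Pi^{-1}\omega_s&=\big[-2\si(2+\nu_s)+5\si^2-\si b+(\theta,\theta)\big]\theta_s-2\si n^2\nu^A\theta_A-2\cJ_s,\nonumber\\
\Pi^{-1}\omega_A&=-2\si\nu_A\theta_s+\big[\si(2+\nu_s)-\si^2+(\theta,\theta)\big]\theta_A+2\si S_A{}^B\theta_B-2\cJ_A .
\label{om}
\end{align}

\subsection{Unique continuation from infinity}
We need a Carleman estimate of the classical type \cite{aro57} which allows an unbounded drift. Let $\zeta(s)\geq1$ be non-decreasing and, with its derivative, polynomially bounded in $r$. Put
\[
P_\zeta=\p_s^2-\zeta\p_s+D,\qquad \psi=s+2r^{-1/2}.
\]
Let $\|u\|$ be the $L^2(S^2)$ norm and $\|u\|_1^2=\|u\|^2+\|u_s\|^2+\|\dd u\|^2$. We claim that, for large $s_0$ and $\tau$, every $u\in\cO_\infty$ supported in $s\geq s_0$ satisfies
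\be
\int e^{2\tau\psi}r^{-1/2}\big(\zeta\|u\|^2+\|u\|_1^2\big)ds\leq\frac C\tau\int e^{2\tau\psi}\|P_\zeta u\|^2ds .
\label{car}
\ee
We may replace $D$ by ${\rm div}_0(K\dd\,\cdot)$, where $K=n^2h^{-1}$. The difference is of first order with coefficients in $\cO_1$, and is absorbed for large $\tau$. For $v=e^{\tau\psi}u$ we then have
\[
E:=e^{\tau\psi}P_\zeta u=v_{ss}-Av_s+{\rm div}_0(K\dd v)+Bv,\qquad
A=2\tau\psi_s+\zeta,\quad B=\tau^2\psi_s^2+\tau\zeta\psi_s-\tau\psi_{ss}.
\]
These coefficients obey $A\geq\max(\tau,\zeta)$, $B\leq\tau A$ and $B_s\geq\frac12\tau r^{-1/2}A$. With integrals over $s$ and $S^2$, set
\[
I_1=\int A\big(v_s^2+\tau r^{-1/2}v^2\big),\qquad I_2=\int r^{-1/2}|\dd v|^2 .
\]
Integration by parts gives
\[
-\int v_sE=\int\big[Av_s^2+\tfrac12B_sv^2-\tfrac12K_s(\dd v,\dd v)\big].
\]
Since $K_s\in\cO_1$, it follows that $I_1\leq C\tau^{-1}\int E^2+Ce^{-s_0/4}I_2$. Multiplying $E$ by $-r^{-1/2}v$ instead gives $I_2\leq CI_1+C\tau^{-1}\int E^2$. For large $s_0$ we conclude that $I_1+I_2\leq C\tau^{-1}\int E^2$, which implies (\ref{car}).

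As a consequence,
\be
u\in\cO_\infty,\quad \|P_\zeta u\|\leq Cr^{-1/4}\big(\zeta^{1/2}\|u\|+\|u\|_1\big)\quad\Longrightarrow\quad u=0\ \text{ for large }s .
\label{uc}
\ee
To see this, cut $u$ off in $[s_0,s_0+1]$ and apply (\ref{car}). The part of the right-hand side with $s>s_0+1$ is absorbed. What remains is $O(e^{2\tau\psi(s_0+1)})$, and we let $\tau\to\infty$.

\subsection{The Poynting term}
Equation (\ref{phi}) says that $P_1(r\phi)=(2\si-b)[(r\phi)_s-r\phi]$. By (\ref{exp}) and (\ref{uc}), either $\phi\equiv0$ or $\phi$ has a non-zero leading multipole. The same holds for $\chi$ and, in the massless case, for $\theta$. Write
\be
\phi=r^{-j-1}Y_j+\cO_{j+2},\qquad \chi=r^{-j'-1}Y'_{j'}+\cO_{j'+2},
\ee
with infinite degree for a vanishing field. After a duality rotation $j\leq j'$, and $Y,Y'$ are linearly independent if $j=j'<\infty$. In particular $Q_m=0$, and $j=0$ exactly when $Q=Q_e\neq0$.

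If $\chi\not\equiv0$, then
\be
\phi_s\dd\chi-\chi_s\dd\phi=r^{-j-j'-2}\varpi+\cO_{j+j'+3},\qquad \varpi=(j'+1)Y'dY-(j+1)YdY'.
\ee
One computes
\[
{\rm div}_0\varpi=(j'-j)\big[h_0(dY,dY')+(j+1)(j'+1)YY'\big].
\]
The component of degree $j+j'$ of $YY'$ is non-zero, because the irreducible polynomial $|x|^2$ divides no non-zero harmonic polynomial. Expanding $\Delta_0(YY')$ shows that the same component of $h_0(dY,dY')$ is $-jj'$ times that of $YY'$. We obtain the following property.

\medskip\noindent
(P) {\it If $j<j'$, then ${\rm div}_0\varpi$ has a non-zero component of degree $j+j'$. If $j=j'$, then $\varpi$ is non-zero and divergence-free, hence not exact.}

\subsection{Massive scalar}
Suppose that $\theta\not\equiv0$. Since $\omega\in\cO_\infty$, the constraint and (P) give $\chi\equiv0$, and so $d\omega=0$. We prove by induction on $N\geq2$ that
\be
\dd\nu,\ S\in\cO_N,\qquad \dd\phi\in\cO_N\ \text{ if }Q\neq0,\qquad 2j+1\geq N\ \text{ if }Q=0 .
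\label{AN}
\ee
For $N=2$ this is already known. Assume it for some $N$.

{\it The metric.} If $Q\neq0$, Eqs.(\ref{b}), (\ref{phi}) and (\ref{exp}) give $\phi-\bar\phi=r^{-N}Y_{N-1}+\cO_{N+1}$. In all cases, therefore,
\[
\phi^2-\overline{\phi^2}=2Mr^{-N-1}Z+\cO_{N+2},
\]
where $Z$ has zero mean and degree $\leq N-1$. Explicitly, $Z=QY_{N-1}/M$ if $Q\neq0$; $2MZ$ is $Y_j^2$ minus its mean if $Q=0$ and $2j+1=N$; and $Z=0$ otherwise. Equations (\ref{b}) and (\ref{nu}) give, up to $\cO_{N+1}$,
\be
b-\bar b=r^{-N}[N(N+1)+\Delta_0]Z,\qquad \nu-\bar\nu=r^{-N}X,\qquad
\si^{-1}\phi_s\dd\phi=-(j+1)r^{-N}dZ,
\label{lead}
\ee
where $X=(N-1)Z+Y_N$ with a free harmonic $Y_N$.

{\it The scalar.} Write the right-hand side of (\ref{th}) as $r^2\cV\theta$, with $\cV=\mu^2e^{2\nu+2\si}+\cO_\infty$. Let $\vartheta(s)>0$ be a decaying solution of $\vartheta_{ss}+(1+\bar b)\vartheta_s=r^2\bar\cV\vartheta$. The Liouville-Green approximation \cite{olv} gives
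\[
\vartheta\sim r^{-1-\mu M}e^{-\mu r},\qquad \zeta:=-1-\bar b-2\vartheta_s/\vartheta=2\mu r+\cO_0 .
\]
The ratio $f=\theta/\vartheta$ satisfies
\be
P_\zeta f=-(b-\bar b)f_s+\big[r^2(\cV-\bar\cV)-(b-\bar b)\vartheta_s/\vartheta\big]f,
\label{f}
\ee
and the square bracket is in $\cO_0$. Since $P_\zeta(1-r^{-1/2})\sim-\mu r^{1/2}$, the function $(1-r^{-1/2})\vartheta$ is a supersolution of the linear equation for $\theta$. As $\cV>0$, the maximum principle shows that $f$ is bounded.

By (\ref{om}) we can write
\[
\omega_s=Mr^{-3}\big(a\theta_s+n^2m^B\theta_B\big),\qquad
\omega_A=Mr^{-3}\big(m_A\theta_s+c\,\theta_A+T_A{}^B\theta_B\big).
\]
Here $a=-4+\cO_1$, $c=2+\cO_1$, $\dd a$ and $T$ are in $\cO_N$, and by (\ref{lead})
\[
m=-2r^{-N}d\big[X-(j+1)Z\big]+\cO_{N+1}.
\]
The $sA$ component of $d\omega=0$ becomes
\be
(6+\cO_1)\theta_{sA}-(6+\cO_1)\theta_A+m_A\theta_{ss}+\cO_N\,\theta_s+(\p_s-3)(T_A{}^B\theta_B)-\p_A(n^2m^B\theta_B)=0 .
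\label{tr}
\ee

Let $O^*(r^a)$ mean $O(r^{a+\varepsilon})$ for all $\varepsilon>0$, with no claim about derivatives. Suppose $f=O^*(r^{-i})$ for some $i\geq0$. Elliptic estimates on balls of unit size show that each $s$- or angular derivative of $\theta$ costs at most one factor of $r$. The last four terms of (\ref{tr}) are then $O^*(r^{2-N-i})\vartheta$. Integrating (\ref{tr}) from infinity, as an ordinary differential equation for $\theta_A$, we get
\be
\dd f=O^*(r^{1-N-i}),\qquad \dd\theta_s=O^*(r^{2-N-i})\vartheta .
\label{df}
\ee
The mean of (\ref{f}), with $D$ integrated by parts, gives $\bar f_{ss}-\zeta\bar f_s=O^*(r^{-i})$. Since $\bar f_s$ is polynomially bounded, $\bar f_s=O^*(r^{-1-i})$. Thus $f=f_\infty+O^*(r^{-1-i})$ with a constant $f_\infty$.

If $f_\infty=0$, iteration in $i$ gives $f\in\cO_\infty$, and (\ref{uc}) applied to (\ref{f}) gives $\theta\equiv0$. Hence $f_\infty\neq0$. All $r$-derivatives of $f$ are bounded and $f\to f_\infty$ uniformly, so by interpolation they tend to zero. Consequently $\theta_{ss}=\mu^2r^2\vartheta\,(f_\infty+o(1))$.

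{\it Comparison of the two equations.} Let $\langle u\rangle$ be the integral of $u$ against a non-constant spherical harmonic $Y$. From (\ref{lead}), (\ref{f}) and (\ref{df}),
\[
\langle f\rangle_{ss}-\zeta\langle f\rangle_s=2\mu^2f_\infty r^{2-N}\big(\langle X\rangle+o(1)\big).
\]
Integrating twice from infinity, where $\langle f\rangle\to0$, we find
\[
\langle f\rangle=\mu f_\infty r^{1-N}\Big(\frac{\langle X\rangle}{N-1}+o(1)\Big),\qquad
\langle\theta\rangle_s=-\mu^2f_\infty r^{2-N}\vartheta\Big(\frac{\langle X\rangle}{N-1}+o(1)\Big).
\]
Now integrate (\ref{tr}) against $dY$, moving the derivative in its last term onto $Y$. By (\ref{df}) only the first and third terms contribute at order $r^{2-N}\vartheta$, and they give
\[
3\langle\theta\rangle_s=\mu^2f_\infty r^{2-N}\vartheta\big(\langle X-(j+1)Z\rangle+o(1)\big).
\]
The two expressions for $\langle\theta\rangle_s$ agree for all $Y$ only if
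\be
(N+1-j)Z+\frac{N+2}{N-1}\,Y_N=0 .
\ee
The two terms are orthogonal, and $j<N$ whenever $Z\neq0$. Hence $Z=Y_N=0$. For $Q=0$ this excludes $2j+1=N$, since $Y_j^2$ is not constant. Together with (\ref{cod}) this proves (\ref{AN}) for $N+1$.

It follows that $\dd\nu$, $\dd\phi$ and $S$ are in $\cO_\infty$. By (\ref{df}) and interpolation, so is $\dd f$.

\subsection{Massless scalar}
Suppose that $W\equiv0$, $\theta\not\equiv0$ and $Q^2\leq M^2+q^2$. Define $\Omega$ by $\Pi\Omega=\omega-d(\Pi\si\theta_s)$. Equations (\ref{th}) and (\ref{om}) give
\begin{align}
\Omega_s&=\si D\theta+\big[\si^2+(\theta,\theta)\big]\theta_s-2\si n^2\nu^A\theta_A-2\cJ_s,\nonumber\\
\Omega_A&=-\si\theta_{sA}+\big[\si(2+\nu_s)-\si^2+(\theta,\theta)\big]\theta_A+2\si S_A{}^B\theta_B-2\cJ_A .
\end{align}
The $sA$ component of (\ref{con}) is
\be
(\p_s-2+4\si-2\nu_s)\Omega_A-\p_A\Omega_s+2\nu_A\Omega_s=\lambda^{-1}r^{-j-j'}\varpi_A+\cO_{j+j'+1},
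\label{K}
\ee
with zero on the right if $\chi\equiv0$. A term $r^{-a-1}Y_a$ in $\theta$ contributes to the left-hand side, at leading order,
\be
-6(a+2)Mr^{-a-2}\,dY_a .
\label{six}
\ee
If $q=0$, the leading multipole of $\theta$ has $a\geq1$, and (\ref{six}) is the leading term on the left. Then $j+j'=a+2$ and $\varpi$ is a multiple of $dY_a$, contradicting (P). Thus $p:=q/M\neq0$. Put $\Lambda=1+p^2-2\rho$. Our assumption on the charges means that $\Lambda\geq-\rho$.

We prove by induction on $l\geq0$ that
\be
\dd\nu,\ S\in\cO_l,\quad \dd\theta\in\cO_{l+2},\quad j+j'\geq l+3,\qquad
\dd\phi\in\cO_{l+1}\ \text{ if }Q\neq0,\qquad 2j\geq l\ \text{ if }Q=0 .
\label{Bl}
\ee
For $l=0$ only $j+j'\geq3$ is new. It holds because the left-hand side of (\ref{K}) is in $\cO_3$. Assume (\ref{Bl}) for some $l$.

{\it The highest harmonics.} Applying (\ref{exp}) to Eqs.(\ref{b})--(\ref{nu}), we find that the non-spherical parts begin as follows:
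\begin{itemize}
\item $\phi-\bar\phi$ (if $Q\neq0$) and $b-\bar b$ begin with $r^{-l-1}$ times a function of degree $\leq l$, which for $\phi$ is a harmonic of degree $l$;
\item $\nu-\bar\nu$ begins with $r^{-l}Y_l$, and this term is absent if $l\leq1$;
\item $\theta-\bar\theta$ begins with $r^{-l-2}$ times the sum of a free harmonic $Y_{l+1}$ and a function of degree $\leq l$ sourced by $b-\bar b$.
\end{itemize}
For $l\geq2$, products of two non-spherical quantities are two orders smaller than these leading terms; for $l\leq1$ they are at least one order smaller. The only exceptions are the expressions quadratic in $\phi$ when $Q=0$, which we keep. In (\ref{K}) the terms with $\nu_s$, $S$ and $\chi^2$ are negligible to the same accuracy. For $l\geq2$, a second application of (\ref{exp}) gives the next term of each expansion, with the bound on the degree raised by one. No logarithms arise, since each source has lower degree than the free harmonic of the same order.

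The left-hand side of (\ref{K}) therefore begins with $r^{-l-3}$ times the differential of a function of degree $\leq l+1$. By (P), $j+j'\geq l+4$. The only contribution of degree $l+1$ is (\ref{six}), so the free harmonic in $\theta$ vanishes. This finishes the step for $l=0$.

Call the step {\it critical} if $l\geq2$ and either $Q\neq0$ or $2j=l$. In that case $j<j'$, and the divergence of the coefficient of $r^{-l-4}$ on the left of (\ref{K}) has degree $\leq l+2$. By (P), $j+j'\geq l+5$. So in a critical step the first two coefficients of the left-hand side must vanish.

{\it The harmonics of degree $l\geq1$.} Put $N=l+1$ and fix a harmonic $Y$ of degree $l$. Let $\delta$ denote the coefficient of $Y$ in the orthogonal expansion of a function, or of $dY$ in that of a one-form. Set $\cE=e^{2\si}\phi_s^2$ and $\cK=e^{2\si}\phi_s\dd\phi$. Up to relative errors in $\cO_2$, the spherical parts are
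\[
e^{2\si}\bar\phi_s=-\frac QM\si(1+\rho\si),\qquad \bar\theta_s=-p\si(1+\rho\si),\qquad
\bar\Omega_s=-p\si^3\big[\Lambda+\rho(3\Lambda+2)\si\big],
\]
the first formula being needed only for $Q\neq0$. To two orders, Eqs.(\ref{b})--(\ref{nu}) reduce to
\begin{align*}
\delta\phi_{ss}+\delta\phi_s-N(N-1)(1+\rho\si)\delta\phi&=(2-3\rho)\si\,\delta\phi_s\qquad(Q\neq0),\\
\delta\theta_{ss}+(1+\rho\si)\big[\delta\theta_s-N(N-1)\delta\theta\big]&=p\si(1+\rho\si)\delta b,\\
\delta\nu_{ss}-\delta\nu_s-N(N-1)(1+\rho\si)\delta\nu&=-\delta b_s-\delta b .
\end{align*}
If $Q\neq0$, then $j=0$, and the first equation gives, with a constant $\eta$,
\[
\frac QM\delta\phi=\eta\si^N\Big[1+\Big(\rho\frac{N+2}2-1\Big)\si\Big].
\]
If $Q=0$ and $2j=l$, then $\rho=0$ and (\ref{phi}) gives $\phi=r^{-j-1}[(1-\si)Y_j+r^{-1}Y_{j+1}+\cO_2]$. In this case define $\eta$ by $\delta(Y_j^2)=2\eta M^{N+1}$. We have $\delta|dY_j|^2=-j^2\delta(Y_j^2)$, and the products of $Y_j$ with $Y_{j+1}$ drop out by parity.

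In both cases $\rho j=0$ and, with a second constant $z$,
\begin{align}
\delta\cK&=-\eta\si^{N+1}\Big[j+1+\Big(\rho\frac{N+4}2-1\Big)\si\Big],\nonumber\\
\si\,\delta b=\delta\cE-2j^2\eta\si^{N+1}&=2\eta\si^{N+1}\Big[N+\Big(\rho\frac{N^2+5N+2}2-N-1\Big)\si\Big],\nonumber\\
\delta\theta&=p\eta\si^{N+1}\Big[1+\Big(\rho\frac{N+3}2-\frac{N+1}{2N+1}\Big)\si\Big],\nonumber\\
\delta\nu&=\si^{N-1}\Big[z+(N-1)\Big(\frac{\rho z}2+\eta\Big)\si\Big].
\label{tab}
\end{align}
In a critical step the brackets are correct up to $\cO_2$. Otherwise we use only their leading terms, with $\eta=0$ if $Q=0$.

The projection of the left-hand side of (\ref{K}) is
\begin{align*}
&(\p_s-2+4\si)\Big\{-\si\,\delta\theta_s+\big[2\si+(p^2-1)\si^2\big]\delta\theta-2\bar\theta_s\delta\cK\Big\}\\
&\qquad+N(N-1)\si(1+\rho\si)\delta\theta-(1+3p^2-2\rho)\si^2\delta\theta_s+2\bar\theta_s\delta\cE+2\bar\Omega_s\delta\nu .
\end{align*}
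We insert (\ref{tab}). The coefficient of $\si^{N+2}$ gives
\be
\Lambda z+(5N+2-5j)\eta=0 .
\label{r1}
\ee
If the step is not critical, then either $l=1$ and $z=0$, or $\eta=0$ and $\Lambda=1+p^2$. In both situations $z=\eta=0$.

In a critical step the coefficient of $\si^{N+3}$ gives in addition
\[
\Big[\frac{2(N+1)(11N+13)}{2N+1}-8j\Big]\eta-4\rho z-\rho(N+5)\big[\Lambda z+(5N+2)\eta\big]=0 .
\]
The last term vanishes by (\ref{r1}), and so
\be
2\rho z=\Big[\frac{(N+1)(11N+13)}{2N+1}-4j\Big]\eta .
\label{r2}
\ee
If $Q=0$, then $4j=2N-2$ and the bracket is positive, so $\eta=0$ for every $Y$. This is impossible, because $Y_j^2$ has a component of degree $2j$. Thus the case $2j=l$ does not occur.

If $Q\neq0$, eliminating $z$ gives
\[
\big[\Lambda(N+1)(11N+13)+2\rho(5N+2)(2N+1)\big]\eta=0 .
\]
Since $\Lambda\geq-\rho$, the bracket is at least $\rho(9N^2-6N-9)>0$. Hence $\eta=0$, and then $z=0$ by (\ref{r2}).

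All the leading terms listed above therefore vanish. With (\ref{cod}) this proves (\ref{Bl}) for $l+1$. We conclude that $\chi\equiv0$, and that $\dd\nu$, $\dd\phi$, $\dd\theta$ and $S$ are in $\cO_\infty$.

\subsection{Exact symmetry}
Let $\xi,\xi'$ run over the three rotation fields of $h_0$. Collect in a vector $w\in\cO_\infty$ the functions
\[
\xi\nu,\qquad \xi(r\phi),\qquad \xi\xi'(r\phi),
\]
and, in the massless case, $\xi(r\theta)$. In the massive case let $w'\in\cO_\infty$ consist of the functions $\xi f$; in the massless case put $w'=0$. We claim that
\be
\|P_1w\|\leq Cr^{-1/2}\|w\|_1+Cr^{-4}\|w'\|_1,\qquad
\|P_\zeta w'\|\leq Cr^{-1/2}\|w'\|_1+Cr^2\|w\|_1 .
\label{sys}
\ee
To prove this, apply the rotation fields to (\ref{nu}), to (\ref{f}), and to
\[
P_1(r\phi)=(2\si-b)[(r\phi)_s-r\phi],\qquad P_1(r\theta)=-b[(r\theta)_s-r\theta]\quad(W\equiv0).
\]
Express $b$ by (\ref{b}) and the Ricci tensor by (\ref{e3}). The terms which arise are of five kinds.
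\begin{enumerate}
\item Commutators with $D$. They are tangential, have coefficients in $\cO_1$ and have no zeroth-order part. They are bounded by $r^{-1/2}$ times the norm $\|\cdot\|_1$ of the corresponding unknowns.
\item The term $\xi|S|^2$. It is at most $Cr^{-1}|S|$, and (\ref{cod}) gives $\|S\|\leq C\|w\|_1+Cr^{-4}\|w'\|_1$.
\item The term $\cO_1\cdot\xi(r\phi)_{ss}$ in $\xi b_s$. The Maxwell equation converts it into angular derivatives of $r\phi$ of order at most three, plus lower-order terms. These are bounded by $\|w\|_1$, because $w$ contains $\xi\xi'(r\phi)$.
\item The other terms in $P_1w$. Each contains a component of $w$, or a first derivative of one, with a coefficient in $\cO_1$; or a component of $w'$, or a first derivative of one, with an exponentially small coefficient.
\item The other terms in $P_\zeta w'$. Those containing $\xi\nu$ or $\xi b$ have coefficients $O(r^2)$. The rest contain $w'$ or $w'_s$ with coefficients in $\cO_\infty$.
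\end{enumerate}
This proves (\ref{sys}).

Now apply (\ref{car}), after a cut-off, to $w$ with parameter $\tau$ and to $w'$ with parameter $\tau-3$, and add the results. Since $e^\psi/r\to1$, the coupling terms are absorbed. As in (\ref{uc}), $w=w'=0$ for large $s$.

Thus $\nu,\phi,\theta$ and $b$ depend only on $s$. Equation (\ref{cod}) gives $S=0$, and then (\ref{def}) shows that $h$ is a function of $s$ times $h_0$. We have proved the following.

\medskip\noindent
{\it Theorem 1}:\\
Consider a static solution of the theory (\ref{act}), with $\lambda\neq0$, on an asymptotically flat end of mass $M\neq0$. Suppose that either $W$ satisfies (\ref{pot}), or $W\equiv0$ and $Q_e^2+Q_m^2\leq M^2+q^2$. Then in a neighbourhood of infinity one of the following holds:
\begin{itemize}
\item[(a)] $\theta\equiv0$, and the fields solve the Einstein-Maxwell equations;
\item[(b)] the metric, the scalar and the Maxwell field are spherically symmetric.
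\end{itemize}

The theorem fails for $\lambda=0$. If $(\ga,U_0)$ is any static vacuum solution, then $U=U_0\cos c$, $\theta=U_0\sin c$ solve (\ref{e1})--(\ref{e3}) with $W=0$, $F=0$, for every constant $c$ \cite{buc59}.

It also fails for a massless scalar with the opposite sign of the kinetic term. There one may take $\ga$ flat and $\theta=U$ any decaying harmonic function, and $\omega=d(e^{4U}|dU|^2)$ is closed.

\section{Uniqueness}
We now adopt the global setting of Ref.\cite{chr07}.

\medskip\noindent
(H) {\it The smooth static solution contains a connected and simply connected spacelike hypersurface $\Sigma$, whose closure is the union of a compact set and an asymptotically flat end. The Killing field is timelike on $\Sigma$. The boundary $\p\Sigma=\bar\Sigma\setminus\Sigma$ is a non-empty two-dimensional topological manifold on which $k_\mu k^\mu=0$.}
\medskip

We take $e^{-2U}\ga$ to be the orbit-space metric on $\Sigma$, so that the equations of Sec.II hold on all of $\Sigma$.

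For Einstein-Maxwell solutions obeying (H), Theorem 1.1 of Ref.\cite{chr07} states the following, after a duality rotation if necessary. If $\p\Sigma$ is connected, a neighbourhood of $\Sigma$ is isometric to an open subset of an extreme or non-extreme RN spacetime. Otherwise it is isometric to an open subset of a standard MP spacetime. The field equations enter its proof only outside the horizon and, by continuity, on it. The theorem therefore applies whenever $\theta\equiv0$ on $\Sigma$.

In the massless case this always happens, for an elementary reason. The function $\theta$ is bounded and harmonic, while $U$ is subharmonic and tends to $-\infty$ at $\p\Sigma$. The maximum principle gives $\pm\theta+\varepsilon U\leq0$ for every $\varepsilon>0$, so $\theta\equiv0$. No condition on the mass, the charges or the sign of the kinetic term is used here.

In the massive case assume that $W$ is real analytic, $M\neq0$ and $\theta\not\equiv0$. In harmonic coordinates Eqs.(\ref{e1})--(\ref{e3}) form an analytic elliptic system, so the fields are analytic on $\Sigma$ \cite{mor58}. Hence $\theta$ does not vanish identically near infinity, and alternative (b) of Theorem 1 holds.

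On a simply connected analytic Riemannian manifold local Killing fields extend globally \cite{nom60}. The rotations thus extend to $\Sigma$, and by analyticity they preserve $U$, $\theta$ and $\phi$, while $\chi\equiv0$. Their flows are complete: they preserve the large spheres, and inside such a sphere the level sets of $U$ are compact. We obtain an isometric action of $SO(3)$ with two-spheres as principal orbits.

Since $\Sigma$ is not compact, the space of orbits is a line or a half-line \cite{mos57}. Neither side of a large sphere has compact closure in $\Sigma$, so it is a line. Thus $\Sigma={\bf R}\times S^2$. The boundary $\p\Sigma$ is the intersection of a decreasing family of compact connected sets, and so it is connected.

It remains to see that this case requires $W$ to be negative somewhere. We use the monotonicity argument of Refs.\cite{bek95,may96}, arranged so as to cover degenerate horizons. Suppose that $W\geq0$. Write the metric as $-V^2dt^2+V^{-2}dy^2+R^2h_0$, let a dot denote $d/dy$, and put $\cP=\frac12V^2\dot\theta^2-W$. The field equations are
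\be
\ddot R=-R\dot\theta^2,\qquad \frac d{dy}(V^2R\dot R)=1-\frac{Q^2}{R^2}-2R^2W,\qquad \frac d{dy}(R^2V^2\dot\theta)=R^2W',
\label{ode}
\ee
and they imply
\be
\frac d{dy}\Big(\frac{\cP}{\dot R}\Big)=-\frac{\dot\theta^2}{2R\dot R^2}\Big(1-\frac{Q^2}{R^2}+3V^2\dot R^2\Big).
\label{mon}
\ee
The first equation in (\ref{ode}) gives $\dot R\geq1$, so the horizon lies at a finite value of $y$, say $y=0$. The quantity $(V\dot V)^2=-\frac12\na_\mu k_\nu\na^\mu k^\nu$ is bounded, and hence $V^2\leq Cy$.

If $R<|Q|$ near $y=0$, the second equation gives $V^2R\dot R\geq c>0$ there. Then $R\dot R$ is not integrable, which is absurd. So $R\geq|Q|$ everywhere.

By (\ref{mon}), $\cP/\dot R$ is non-increasing and non-constant, and it tends to zero at infinity. It follows that $V^2\dot\theta^2\geq2\cP\geq c>0$ near $y=0$. By the third equation, $R^2V^2\dot\theta$ has a limit at $y=0$. If the limit is non-zero, then $|\dot\theta|\geq c'/y$. If it is zero, then $|V^2\dot\theta|\leq Cy$, and again $|\dot\theta|\geq c'/y$. Either way $\theta$ is unbounded, which is a contradiction. This completes the proof of the classification.

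\medskip\noindent
{\it Theorem 2}:\\
Consider a static solution of the theory (\ref{act}), with $\lambda\neq0$, which satisfies (H). Suppose that either $W\equiv0$, or $W$ is real analytic, obeys (\ref{pot}), and $M\neq0$. Then a duality rotation makes the Maxwell field purely electric, and exactly one of the following holds:
\begin{itemize}
\item[(i)] $\theta\equiv0$ on $\Sigma$, $\p\Sigma$ is connected, and a neighbourhood of $\Sigma$ is isometric to an open subset of an extreme or non-extreme RN spacetime;
\item[(ii)] $\theta\equiv0$ on $\Sigma$, $\p\Sigma$ is disconnected, and a neighbourhood of $\Sigma$ is isometric to an open subset of a standard MP spacetime;
\item[(iii)] $\theta$ is not constant, $\p\Sigma$ is connected, and the solution is spherically symmetric on the whole of $\Sigma$.
\end{itemize}
Case (iii) can occur only if $W$ takes negative values.

\section{Conclusions}
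In a static spacetime the CS term reduces to the constraint (\ref{con}), and we have shown that this constraint forbids non-spherical scalar hair. The proof uses only the asymptotic region. Theorem 1 therefore applies to the far field of stars, wormholes and naked singularities as well as to that of black holes.

Theorem 2 removes from the result of Ref.\cite{rog13} the assumptions that the horizon is connected and non-degenerate, that the field is purely electric and that the scalar has no potential. For non-negative potentials, such as the periodic axion potential, only the RN and MP solutions remain. Conversely, every spherical solution of (\ref{e1})--(\ref{e3}) satisfies (\ref{con}). The black holes of case (iii) are thus precisely the spherical hairy black holes of general relativity, such as those found numerically in Ref.\cite{nuc03}.

Theorem 1 does not cover ends of zero mass, overcharged ends in the massless theory, or non-zero potentials with $W''(0)=0$. We have also assumed throughout that the scalar and Maxwell fields are time independent. These cases, and the inclusion of a cosmological constant, remain to be studied.

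\end{document}
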